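\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\R}{\mathbb{R}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\gls}{\widehat\theta_{GLS}}
\newcommand{\rint}{r_{\mathrm{int}}}
\newcommand{\rone}{r_{\mathrm{one}}}

\begin{document}
\title{\bf The Communication Cost of Doubly Distributed Learning and Inference with Correlated Outcomes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how much communication is needed to learn from correlated data divided at both the outcome and the subject level. An $N\times M$ data matrix with unknown, well-conditioned covariance is stored in blocks of $n$ subjects by $m$ outcomes, and the machines exchange $B$ bits in total. For the regression of $p$ outcomes on the others, and for the efficient weights of a $p$-dimensional common parameter, the minimax risk over all interactive protocols is of order
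\[
\min\Big\{1,\ \frac MN+\frac{M^2}{B}\cdot\frac{p}{p+\min(m,n)}\Big\}.
\]
With one round of communication it is of order $\min\{1,M/N+M^2/B\}$. No logarithmic factors are lost, and only four moments are assumed. For fixed $p$ the same rates govern the distance to whole-data generalized least squares, which gives necessary and sufficient conditions for efficient distributed inference. The lower bounds rest on a matrix inequality for the Fisher information in an arbitrary multi-party transcript. This inequality is asymptotically exact at the identity covariance.
\end{abstract}

\section{INTRODUCTION}

The cost of divide-and-conquer is well understood for independent data. Local summaries can be combined with no first-order loss of efficiency \citep{LZ}, and the trade-off between risk and transmitted bits is known in many models \citep{ZDJW,BGMNW,BHO}. Correlated outcomes raise a different problem. When the $M$ outcomes of a subject are stored on several machines, an efficient analysis depends on covariances that no machine observes.

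\citet{HS20}, building on \citet{HS21}, divide the outcomes into $J$ blocks and the $N$ subjects into $K$ groups. Their Doubly Distributed and Integrated Method of Moments (DDIMM) is asymptotically equivalent to the best combination, in the sense of \citet{Hansen}, of the $JK$ block estimating equations. Two questions remain. First, this optimality is relative to the chosen block equations. How close can a distributed method come to an efficient analysis of the whole data? Second, the combination step collects estimating function values for every subject. How much communication is really necessary, and how does it depend on the split?

We answer both questions for linear models, over all protocols and with unlimited local computation. Let each machine hold $n=N/K$ subjects and $m=M/J$ outcomes. Learning the efficient weights for $p$ parameters to a small squared error $\epsilon$ per parameter takes of order $M/\epsilon$ subjects. The number of bits that is necessary and sufficient is of order
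\[
\frac M\epsilon\,\min\Big\{M,\ p\Big(J+\frac Mn\Big)\Big\}\quad\text{with interaction},\qquad
\frac{M^2}{\epsilon}\quad\text{in one round}.
\]
In other words, each $n\times m$ block that enters the analysis costs $\min\{nm,p(n+m)\}$ bits with interaction and $nm$ bits without. For fixed $p$, an interactive method pays for the perimeter of a block and a one-round method pays for its area. For fixed $p$ we also show that these costs cannot be avoided by estimating the parameter directly, without its weights.

The closest earlier results divide the data in one direction only. For two machines holding one variable each, \citet{HadarS} and \citet{HLPS} show that the minimax risk for the correlation is $\{1+o(1)\}/(2B\log2)$. \citet{RYA} find the cost of covariance estimation up to logarithms, for many machines in one round and for two machines with interaction; \citet{TH} treat a sparse version. \citet{ACC} separate interactive from non-interactive regression for two servers under differential privacy, among protocols that use fresh batches of subjects. \citet{CZ} find the cost of reaching a prescribed whole-data precision in sparse regression with divided features. Algorithms for doubly divided data appear in \citet{NK}. To our knowledge, the risk--communication trade-off for regression was not known for the double division, or for interactive protocols with many outcome blocks and $K=1$.

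Our main tool extends the information bound of \citet{HLPS} to any number of machines and to all covariance directions at once. Its proof uses the fact that a bilinear form stays spread out on a large product set. That idea comes from lower bounds for the Gap-Hamming problem \citep{CR,Vidick}; see \citet{WZ} for worst-case multi-party bounds. We give it a sharp form through a log-determinant inequality.

Section \ref{sec:form} sets up the problem and Section \ref{sec:ex} gives examples. Section \ref{sec:minimax} states the main results and proves the lower bounds. Section \ref{sec:dist} constructs protocols that attain them, and Section \ref{sec:disc} discusses limitations. Supporting lemmas are proved in the Appendices.

\section{FORMULATION}\label{sec:form}

We write $\|\cdot\|$ for the Euclidean or Frobenius norm, $\|\cdot\|_{\op}$ for the operator norm, $\preceq$ for the Loewner order, and $e_a$ for a standard basis vector. Logarithms are natural. The rows of a vector or matrix $V$ that belong to outcome block $j$ are denoted by $V_{[j]}$.

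Consider independent and identically distributed observations
\[
y_i=X\theta+\varepsilon_i\in\R^M,\qquad E\varepsilon_i=0,\qquad \Cov(\varepsilon_i)=\Sigma=\Omega^{-1},\qquad i=1,\dots,N.
\]
The design $X\in\R^{M\times p}$ is known and normalized so that $X^TX=I$. The parameter $\theta$ lies in a centred ball whose radius is between $1$ and $NM$. Let $\mathcal P$ be the class of such laws that satisfy the following condition.
\begin{enumerate}
\item[(A.1)] For a fixed $\kappa>1$, $I\preceq\Sigma\preceq\kappa I$, and $E(a^T\varepsilon_i)^4\le3\kappa^2$ for every unit vector $a$.
\end{enumerate}
Positive constants $c,C$, and those implied by $\asymp$, depend only on $\kappa$ unless stated otherwise.

\subsection{Double data split and protocols}

Let $Y$ be the $N\times M$ matrix with rows $y_i^T$, where $N=nK$ and $M=mJ$. Machine $(j,k)$ holds the $m$ outcomes of block $j$ for the $n$ subjects of group $k$. Put $s=\min(m,n)$. We assume:
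\begin{enumerate}
\item[(A.2)] $J\ge2$, $1\le p\le M/12$ and $n\ge\max(4,\log K)$.
\end{enumerate}

In an \emph{interactive protocol} the machines write bits on a common board. They share a random seed $\omega$, independent of $Y$, which includes any private randomization. The board and $\omega$ determine who writes next and when to stop. Each bit is a function of the board, $\omega$ and the writer's data. At most $B\ge1$ bits are written, so given $\omega$ the transcript $T$ takes at most $2^B$ values. An estimator is a function of $(T,\omega)$.

A \emph{one-round protocol} is the special case in which each message is a self-delimiting string that depends only on $\omega$ and the sender's data. The board is divided in advance into buffers of total length $B$. Each message has a preassigned buffer and place in the writing order, and bits that overflow are lost. One buffer per machine gives the usual model with messages of fixed length.

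Given $\omega$, each event $\{T=t\}$ is a Cartesian product of sets, one per machine. This gives the \emph{product property}: if $Z_1,\dots,Z_L$ are independent and each machine's data are a function of a single $Z_l$, then $Z_1,\dots,Z_L$ remain independent given $(T,\omega)$.

\subsection{Targets and risks}

The efficient weights and the whole-data generalized least squares (GLS) estimator with known $\Sigma$ are
\[
W=\Omega X(X^T\Omega X)^{-1},\qquad \gls=W^T\bar y .
\]
The vector $Wa$ minimizes $w^T\Sigma w$ subject to $X^Tw=a$. Comparison with $w=Xa$ gives $\|W\|_{\op}^2\le\kappa$. We study
\[
\mathcal R_W=\inf\sup_{\mathcal P}\ p^{-1}E\|\widehat W-W\|^2,\qquad
\mathcal R_\theta=\inf\sup_{\mathcal P}\ N\,E\|\widehat\theta-\gls\|^2,
\]
where the infima are over $B$-bit protocols and estimators. The superscripts ``int'' and ``one'' indicate the class of protocols.

\section{EXAMPLES}\label{sec:ex}

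\subsection{Marginal models for correlated outcomes}
A constant column $X$ gives the common mean of $M$ correlated measurements. Columns that are functions of time give a growth curve. Here $\gls$ solves the generalized estimating equations with the true $M\times M$ covariance, and $\mathcal R_\theta$ measures what is lost by not knowing this covariance and dividing the data.

\subsection{Multi-response regression}\label{sec:reg}
Let $X=(I_p,0)^T$. The last $M-p$ rows of $-W$ are the coefficients of the best linear predictor of the first $p$ outcomes from the rest. Hence $\mathcal R_W$ is, up to constants, the minimax excess prediction risk per response. The case $K=1$ is known as vertical federated learning and the general case as hybrid federated learning.

\subsection{Generalized linear models and M-estimation}\label{sec:glm}
Suppose each subject also has a label $t_i$, stored with the first block, and we seek the root of
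\[
\Psi(w)=E\{y_i\,\psi(w^Ty_i,t_i)\}.
\]
Least squares, logistic regression and Huber regression have this form. Section \ref{sec:nonlin} extends the interactive upper bound to such equations.

\section{MINIMAX PROPERTIES}\label{sec:minimax}

\subsection{Information in a transcript}

Call a symmetric block matrix \emph{off-diagonal} if its diagonal blocks vanish.

\begin{lemma}\label{lem:key}
Let $Z=(Z_1,\dots,Z_L)$ be a standard normal vector divided into $L$ blocks. Let $T$ take at most $2^B$ values, and suppose that the blocks are independent given $T$. Put $\mu=E(Z|T)$. There is a block-diagonal matrix $\Lambda\succeq E(\mu\mu^T)$ with $\tr\Lambda\le2B\log2$ such that, for every off-diagonal $A$,
\[
E\big[E(\tfrac12Z^TAZ\,|\,T)^2\big]\le\tr(A^2\Lambda).
\]
\end{lemma}

\begin{proof}
The matrix $\Gamma=\Cov(Z|T)$ is block diagonal and positive definite. Set $\Lambda=-E\log\Gamma$. Since $-\log x\ge1-x$, we have $\Lambda\succeq I-E\Gamma=E(\mu\mu^T)$. The normal law maximizes entropy for a given covariance, so $\tr\Lambda=-E\log\det\Gamma$ is at most twice the mutual information between $Z$ and $T$. Hence $\tr\Lambda\le2B\log2$.

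Write $\xi=Z-\mu$ and
\[
Q=\tfrac12Z^TAZ=\tfrac12\mu^TA\mu+\mu^TA\xi+\sum_{j<l}\xi_j^TA_{jl}\xi_l .
\]
Given $T$, the $\xi_j$ are independent and centred. The terms of the last sum are therefore uncorrelated with each other and with $\mu^TA\xi$, so $\Var(Q|T)\ge\frac12\tr(A\Gamma A\Gamma)$. As $EQ^2=\frac12\tr A^2$,
\[
E[E(Q|T)^2]\le\tfrac12E\{\tr A^2-\tr(A\Gamma A\Gamma)\}.
\]
Let $\gamma_r$ be the eigenvalues of $\Gamma$, and let $a_{rq}$ be the entries of $A$ in a corresponding orthonormal eigenbasis. The expression in braces equals
\[
\sum_{r,q}a_{rq}^2(1-\gamma_r\gamma_q)\le-\sum_{r,q}a_{rq}^2(\log\gamma_r+\log\gamma_q)=-2\tr(A^2\log\Gamma).\qedhere
\]
\end{proof}

Now let the data be normal, and let $\mathcal E$ be the matrix with rows $\varepsilon_i^T$. The score of the path $t\mapsto\Sigma+tA$ at $t=0$, and the Fisher information of the transcript, are
\[
S_A=\tfrac12\tr\{A\Omega(\mathcal E^T\mathcal E-N\Sigma)\Omega\},\qquad \mathcal I_T(A)=E[E(S_A|T,\omega)^2].
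\]

\begin{theorem}[Attainable information]\label{thm:info}
Suppose the data are normal with $\Sigma\succeq I$. Blocks of $M\times M$ matrices refer to the $J$ outcome blocks.
\begin{enumerate}
\item[(i)] For every interactive $B$-bit protocol there is a block-diagonal $\Lambda\succeq0$ with $\tr\Lambda\le2B\log2$ such that $\mathcal I_T(A)\le\tr(A^2\Lambda)$ for all off-diagonal $A$.
\item[(ii)] Fix $M$, $J$ and $\Sigma$, and let $K=1$, $\theta=0$, $N=M2^B$. For every block-diagonal $\Lambda_0\succeq0$ with trace $2\log2$ there are $B$-bit protocols such that, for all off-diagonal $A$,
\[
\liminf_{B\to\infty}\ \mathcal I_T(A)/B\ \ge\ \|\Sigma\|_{\op}^{-2}\tr(A^2\Lambda_0).
\]
\end{enumerate}
\end{theorem}

At $\Sigma=I$ the two parts agree. With unlimited subjects, choosing a protocol then amounts to choosing $\Lambda$, as in a problem of optimal design.

\begin{proof}
Write $Y=Y^\circ+Z$, where $Z$ is a standard normal matrix and $Y^\circ$ is independent of $Z$ with $\mathcal N(X\theta,\Sigma-I)$ rows. Given $Y$, row $i$ of $Z$ is $\mathcal N(\Omega\varepsilon_i,I-\Omega)$. Thus
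\begin{equation}\label{eq:split}
E(Z^TZ\,|\,Y)=NI+\Omega(\mathcal E^T\mathcal E-N\Sigma)\Omega .
\end{equation}
Since $\tr A=0$, we get $E(S_A|T,\omega)=E\{\frac12\tr(ZAZ^T)\,|\,T,\omega\}$. Conditioning also on $Y^\circ$ can only increase the second moment. Given $(Y^\circ,\omega)$, the product property holds for the $J$ column blocks of $Z$, so Lemma \ref{lem:key} applies with the matrix $I_N\otimes A$. It yields an $NM\times NM$ matrix. To obtain $\Lambda$, sum its $N$ diagonal $M\times M$ submatrices, one per subject, and average over $(Y^\circ,\omega)$. Part (ii) is proved in Appendix \ref{app:sharp}.
\end{proof}

\subsection{Minimax rates}

Define
\[
\rint=\min\Big\{1,\ \frac MN+\frac{pM^2}{(p+s)B}\Big\},\qquad
\rone=\min\Big\{1,\ \frac MN+\frac{M^2}{B}\Big\}.
\]

\begin{theorem}[Learning]\label{thm:W}
Suppose (A.1) and (A.2) hold. For every design $X$ and every $B$,
\[
\mathcal R_W^{\mathrm{int}}\asymp\rint,\qquad \mathcal R_W^{\mathrm{one}}\asymp\rone .
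\]
The interactive rate is attained in $O\{\log(2/\rint)\}$ rounds.
\end{theorem}

For inference on $\theta$ we add one condition.
\begin{enumerate}
\item[(A.3)] The dimension $p$ is fixed, constants may depend on it, and $m\ge\log J$. For a sufficiently large constant $C_0$, the budget satisfies $B\ge C_0JK\log(NM)$ in the interactive case and $B\ge C_0MK\log(NM)$ in the one-round case.
\end{enumerate}
The budget condition lets each machine report a local estimate or, in one round, its column means. For comparison, communication is the dominant term in $\rint$ up to $B\asymp JK\max(m,n)$, and in $\rone$ up to $B\asymp MKn$.

\begin{theorem}[Distance to the whole-data estimator]\label{thm:theta}
Suppose (A.1)--(A.3) hold. For every design $X$,
\[
\mathcal R_\theta^{\mathrm{int}}\asymp\rint,\qquad \mathcal R_\theta^{\mathrm{one}}\asymp\rone .
\]
\end{theorem}

Call a sequence of estimators \emph{efficient} if $\sup_{\mathcal P}E\|\widehat\theta-\theta\|^2/E\|\gls-\theta\|^2\le1+o(1)$.

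\begin{corollary}[Efficiency]\label{cor:eff}
Suppose (A.1)--(A.3) hold and $N\to\infty$, with $M,J,K,B$ depending on $N$. An efficient interactive estimator exists if and only if
\[
M/N\to0\quad\text{and}\quad B\min(m,n)/M^2\to\infty .
\]
An efficient one-round estimator exists if and only if $M/N\to0$ and $B/M^2\to\infty$.
\end{corollary}

The corollary is proved in Appendix \ref{app:cor}.

\begin{remark}
All lower bounds hold for normal data, and hence for any model containing the normal members of $\mathcal P$. They hold however close $\kappa$ is to one. When $M\to\infty$, no one-round method that sends $o(M)$ bits per outcome can be efficient, however large $N$ is.
\end{remark}

\begin{remark}
The split enters the interactive rate only through the shorter side of a block. For a given storage capacity $nm$ per machine, square blocks are therefore optimal.
\end{remark}

\subsection{Proofs of the lower bounds}

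Call the first $\lfloor J/2\rfloor$ outcome blocks the \emph{first side} and the others the \emph{second side}. Let $d=\lceil M/4\rceil$. The next lemma, proved in Appendix \ref{app:sub}, supplies one submodel for all the lower bounds.

\begin{lemma}\label{lem:sub}
There are constants $\delta,\delta_1>0$ and matrices $\Sigma_0$, $U,F\in\R^{M\times d}$ and $V\in\R^{M\times p}$ with the following properties. The columns $u_r$ of $U$ are orthonormal and supported on the first side. The columns $v_a$ of $V$ are orthonormal and supported on the second side. For all $\beta\in\R^{d\times p}$ with $\|\beta\|_{\op}\le\delta_1$, the matrix
\[
\Sigma=\Sigma_0+U\beta V^T+V\beta^TU^T
\]
satisfies $I\preceq\Sigma\preceq\kappa I$, and:
\begin{enumerate}
\item[(i)] $U^TX=0$, and $\|V_{[j]}\|_{\op}^2\le4(m+p)/M$ for all $j$;
\item[(ii)] $v_a^TWe_a\ge\delta/2$ and $|u_r^TWe_a|\le\delta/(4\kappa)$ for all $r,a$;
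\item[(iii)] $\|F\|_{\op}\le2$, $F^TX=0$, $F^TV=0$, $F^TU=-\delta I$, and $\Sigma F$ is supported on the second side.
\end{enumerate}
The set $\{\|\beta\|_{\op}\le\delta_1\}$ supports a density $\pi$, Lipschitz on $\R^{d\times p}$, with $E\|\nabla\log\pi\|^2\le CM^2p$.
\end{lemma}

Let $\beta\sim\pi$ and let the data be normal. We take $\theta=0$; by translation, the same bounds hold at any fixed $\theta$. By \eqref{eq:split}, the score for $\beta$ is
\begin{equation}\label{eq:score}
S=U^T\Omega(Y^TY-N\Sigma)\Omega V=E(U^TZ^TZV\,|\,Y,\beta).
\end{equation}
Let $S_a$ be its $a$th column and $\nabla_a$ the gradient in the $a$th column of $\beta$. Suppose $R=R(Y,\omega,\beta)$ is smooth in $\beta$, and let $h=h(Y)\in\R^d$. Integration by parts in $\beta$, with $(Y,\omega)$ fixed, gives
\begin{equation}\label{eq:ibp}
E\{R\,h^T(\nabla_a\log\pi+S_a)\}=-E(h^T\nabla_aR).
\end{equation}
For constant $h$ this is the identity behind the van Trees inequality \citep{GL}. We may assume that the estimator has finite Bayes risk, and then all expectations below exist.

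Let $X_\perp$ be an orthonormal basis for the complement of the span of $X$, and put $P=X_\perp(X_\perp^T\Sigma X_\perp)^{-1}X_\perp^T$. Then $W=X-P\Sigma X$ and $\kappa^{-1}X_\perp X_\perp^T\preceq P\preceq I$. Along $\Sigma+tA$ we have $\partial_tP=-PAP$, so
\begin{equation}\label{eq:dW}
\partial_tW=-PAW .
\end{equation}

The following bounds are proved in Appendix \ref{app:trace}.

\begin{lemma}\label{lem:trace}
For every $\beta$, the quantity $\mathcal I=E_\beta\|E_\beta(S|T,\omega)\|^2$ is at most $C\min\{NMp,(p+s)B\}$. For a one-round protocol it is at most $C\min\{NMp,pB\}$.
\end{lemma}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:W}]
Apply \eqref{eq:ibp} with $R=u_r^T(\widehat W-W)e_a$ and $h=e_r$. By \eqref{eq:dW} and Lemma \ref{lem:sub},
\[
h^T\nabla_aR=(u_r^TPu_r)(v_a^TWe_a)+(u_r^TPv_a)(u_r^TWe_a)\ge\delta/(4\kappa).
\]
Since $R$ is a function of $(T,\omega,\beta)$, we may replace $S$ in \eqref{eq:ibp} by $E_\beta(S|T,\omega)$. Summing over $r,a$ and using Cauchy--Schwarz gives
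\[
c\,(Mp)^2\le E\|\widehat W-W\|^2\,\big(M^2p+\sup\nolimits_\beta\mathcal I\big).
\]
Lemma \ref{lem:trace} now gives both bounds.
\end{proof}

Theorem \ref{thm:theta} does not follow from Theorem \ref{thm:W}. A protocol needs only the product of $W$ with the realized mean $\bar y$, and it may adapt its messages to $\bar y$. We therefore let the direction $h$ depend on the data. Put
\[
G=\sqrt N\,\bar y,\qquad h=F^TG,\qquad u=Uh,\qquad v=v_1,\qquad w=We_1 .
\]
The next lemma is proved in Appendix \ref{app:random}.

\begin{lemma}\label{lem:random}
Under (A.3), for every $\beta$, the quantity $\mathcal J=E_\beta[E_\beta(h^TS_1\,|\,T,\omega,w^TG)^2]$ is at most $C\{M^2+\min(NM,sB)\}$. For a one-round protocol it is at most $C\{M^2+\min(NM,B)\}$.
\end{lemma}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:theta}]
Let $R=\sqrt N\,\widehat\theta_1-w^TG$, the first coordinate of $\sqrt N(\widehat\theta-\gls)$. By \eqref{eq:dW}, $h^T\nabla_1R=G^TP(uv^T+vu^T)w$. Since $F^TX=0$, we have $F^T\Sigma P=F^T$. Using $G\sim\mathcal N(0,\Sigma)$ and Lemma \ref{lem:sub},
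\[
E_\beta(h^T\nabla_1R)=\tr(F^T\Sigma PU)\,v^Tw+w^TUF^T\Sigma Pv=-\delta d\,v^Tw\le-\delta^2d/2 .
\]
Also $E_\beta(hh^T)\preceq4\kappa I$, so $E(h^T\nabla_1\log\pi)^2\le CM^2$. As $R$ is a function of $(T,\omega,w^TG)$, identity \eqref{eq:ibp} and Cauchy--Schwarz give
\[
cM^2\le ER^2\,\big(M^2+\sup\nolimits_\beta\mathcal J\big).
\]
Lemma \ref{lem:random} completes the proof.
\end{proof}

\section{DISTRIBUTED ESTIMATION AND INFERENCE}\label{sec:dist}

The rates are attained by projected gradient steps on growing sets of subjects. We use unbiased rounding, as in \citet{QSGD}. To \emph{post $x$ at mesh $\tau$}, a machine writes the integer $\lfloor x/\tau+\upsilon\rfloor$ in signed unary code, where $\upsilon$ is a fresh uniform variable on $(0,1)$. This takes at most $|x|/\tau+3$ bits. Multiplied by $\tau$, the integer has mean $x$ and variance at most $\tau^2/4$.

\subsection{Construction of the gradient estimates}\label{sec:grad}

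Take half of each group, pair its subjects, and form the differences $(y_i-y_{i'})/\sqrt2$. These have mean zero, covariance $\Sigma$ and bounded fourth moments in every direction. Each group provides at least $\lfloor n/4\rfloor$ of them. We arrange them within groups in batches of size $\ell\le\min(\lfloor n/4\rfloor,m)$. At least $N/16$ differences then lie in complete batches.

For a public vector $w$ with $\|w\|^2\le\kappa$, each batch will give an estimate $\widehat g$ with
\begin{equation}\label{eq:grad}
E\widehat g=\Sigma w,\qquad E\|\widehat g-\Sigma w\|^2\le CM/\ell .
\end{equation}

\emph{Interactive scheme.} Let $\ell=\min(\lfloor n/4\rfloor,m)\ge s/8$. Let $D_j\in\R^{\ell\times m}$ be the part of the batch in block $j$.
\begin{enumerate}
\item Each machine posts the entries of $D_jw_{[j]}$ at mesh $J^{-1/2}$. Let $\widehat\eta\in\R^\ell$ be the sum of the $J$ posted vectors.
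\item Each machine posts the entries of $D_j^T\widehat\eta/\ell$ at mesh $\ell^{-1/2}$. These form $\widehat g_{[j]}$.
\end{enumerate}
Each entry of $\widehat\eta$ has rounding variance at most $1/4$. The fourth moment bound then shows that each coordinate of $\widehat g$ has variance at most $C/\ell$, which gives \eqref{eq:grad}. By Minkowski's inequality, the numbers of bits in the two steps have $L^2$ norms at most
\[
\ell\sum_j\big(\sqrt{J\kappa}\,\|w_{[j]}\|+3\big)\le C\ell J
\qquad\text{and}\qquad
\sum_{r=1}^M\big(\sqrt\ell\,|(\Sigma w)_r|+C\big)\le C(\sqrt{\ell M}+M).
\]
Both are at most $CM$.

\emph{One-round scheme.} Let $\ell=1$. Every entry of the difference is posted twice at mesh $1$, giving conditionally independent copies $x'$ and $x''$; this is the double sampling device of \citet{ZipML}. Then $\widehat g=x'(w^Tx'')$ satisfies \eqref{eq:grad}. The messages do not depend on $w$, and their total length has $L^2$ norm at most $CM$.

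To serve $p$ vectors $w$, a batch thus costs at most $\ell b$ bits in $L^2$ norm, where $b=CMp/s$ for the first scheme and $b=CM$ for the second. An interactive protocol uses the cheaper scheme, so that $b\le CMp/(p+s)$.

\subsection{Proofs of the upper bounds}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:W}]
Let $H=\min\{N/16,B/(2b)\}$ and $\rho=1-1/\kappa$. For each column $a$, start at $w^0=Xe_a$ and set
\[
w^t=\mathrm{Proj}\,(w^{t-1}-\widehat g^{\,t}/\kappa).
\]
The projection is onto the convex set $\{w:X^Tw=e_a,\ \|w\|^2\le\kappa\}$. The vector $\widehat g^{\,t}$ averages the estimates of $\Sigma w^{t-1}$ from $\lceil M\rho^{-t}/\ell\rceil$ fresh batches, and all columns use the same batches.

The target $We_a$ is a fixed point of the noiseless step. Projection is nonexpansive and $\|I-\Sigma/\kappa\|_{\op}\le\rho$. By \eqref{eq:grad}, the error $\Delta_t=E\|w^t-We_a\|^2$ therefore satisfies
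\[
\Delta_t\le\rho^2\Delta_{t-1}+C\rho^t .
\]
Induction gives $\Delta_t\le C\rho^t$ with a larger constant. The first $t$ steps use at most $2M\rho^{-t}/(1-\rho)$ differences. Stop at the largest $t\ge1$ for which this is at most $H$, or at $t=0$ if there is none. Then $\Delta_t\le C\min(1,M/H)$.

It remains to enforce the budget. At most $H/\ell$ batches are used. Given the preceding batches, the cost of each has second moment at most $(\ell b)^2$. The conditional means sum to at most $Hb\le B/2$, and the centred costs are martingale differences. By Chebyshev's inequality, the total exceeds $B$ with probability at most $(H/\ell)(\ell b)^2/(Hb)^2\le M/H$. In that event we cut off the protocol and report $\widehat W=X$, whose loss is at most $\kappa$ per column.

The risk is thus at most $C\min(1,M/H)$, which is the claimed rate in both cases. Each interactive step takes two rounds.
\end{proof}

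\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:theta}]
Let $\mathcal A_1$ contain the first $\lfloor n/2\rfloor$ subjects of each group and $\mathcal A_2$ the rest. Compute $\widehat W_1$ from $\mathcal A_1$ and $\widehat W_2$ from $\mathcal A_2$ as above, with $\lfloor B/4\rfloor$ bits each. Define
\[
\widetilde\theta=\frac1N\Big(\widehat W_1^T\sum_{i\in\mathcal A_2}y_i+\widehat W_2^T\sum_{i\in\mathcal A_1}y_i\Big).
\]
We have $X^T(\widehat W_q-W)=0$, and each $\widehat W_q$ is independent of the sum it multiplies. Hence
\[
N\,E\|\widetilde\theta-\gls\|^2\le2\kappa\max_qE\|\widehat W_q-W\|^2 .
\]

With interaction, each machine reports its $p$-dimensional contribution to $\widetilde\theta$. In one round, it reports its $2m$ column sums over the two halves, divided by $N$. Each of these numbers has $L^4$ norm at most $CNM$. Clip it at $\pm(NM)^6$ and write it in binary to precision $(NM)^{-6}$. This takes $O\{\log(NM)\}$ bits and causes an $L^2$ error of at most $C(NM)^{-4}$. By (A.3) the reports fit in $B/2$ bits. There are at most $CNM$ of them, and they enter $\widetilde\theta$ with bounded coefficients. The resulting $\widehat\theta$ satisfies $N\,E\|\widehat\theta-\widetilde\theta\|^2\le C/N$.
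\end{proof}

\begin{remark}
When the conditions for efficiency in Corollary \ref{cor:eff} hold, Theorem \ref{thm:theta} and Lyapunov's theorem give
\[
\sqrt N\,(W^T\Sigma W)^{-1/2}(\widehat\theta-\theta)\stackrel d\to\mathcal N(0,I).
\]
One further gradient evaluation at $\widehat W_1$, using batches from $\mathcal A_2$, estimates $\Sigma\widehat W_1$ with mean squared error $O(M/H)$. Multiplying by $\widehat W_1^T$ gives a consistent variance estimate. Wald intervals of the whole-data length therefore cost only a constant factor more.
\end{remark}

\subsection{Nonlinear estimating equations}\label{sec:nonlin}

In the setting of Section \ref{sec:glm}, with independent and identically distributed pairs $(y_i,t_i)$, consider the following condition.
\begin{enumerate}
\item[(A.4)] For a constant $\kappa'$, the function $\psi$ is $\kappa'$-Lipschitz in its first argument, $E\psi(0,t_i)^4\le\kappa'$, and $E(a^Ty_i)^4\le\kappa'$ for unit vectors $a$. The ball $\|w\|\le\kappa'$ contains a root $w^*$ of $\Psi$, and $(w-w^*)^T\Psi(w)\ge\|w-w^*\|^2/\kappa'$ on this ball.
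\end{enumerate}

\begin{theorem}\label{thm:glm}
Suppose (A.2) and (A.4) hold. There is an interactive $B$-bit protocol with
\[
E\|\widehat w-w^*\|^2\le C\min\{1,\ M/N+M^2/(sB)\},
\]
where $C$ depends only on $\kappa'$.
\end{theorem}

For large $\kappa'$ this class includes normal least squares as in Section \ref{sec:reg}, with the label's column replaced by independent noise. By Theorem \ref{thm:W}, the rate cannot be improved over the class.

\begin{proof}
Use subjects in place of differences. We remove the bias of rounding inside $\psi$ by the randomized telescoping of \citet{RG}. For each subject draw a public $\nu\ge0$ with $\Pr(\nu\ge l)=2^{-l}$. In step 1, each machine posts its part of $w^Ty_i$ at the meshes $2^{-l}J^{-1/2}$, $l=0,\dots,\nu$. Each value after the first is coded by its difference from the previous one, in $O(1)$ bits. The sums $\eta_l$ over machines have conditional mean squared error at most $4^{-l}$.

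The machine with the label posts, at mesh $1$,
\[
\widehat\psi=\psi(\eta_0,t_i)+\sum_{l\ge1}2^l\,1(\nu\ge l)\{\psi(\eta_l,t_i)-\psi(\eta_{l-1},t_i)\}.
\]
Given the data, the $l$th term has $L^2$ norm at most $C2^{-l/2}$. So $\widehat\psi$ has conditional mean $\psi(w^Ty_i,t_i)$ and bounded conditional variance. Run step 2 with these values in place of $\widehat\eta$.

Since $\|\Psi(w)\|\le C\|w-w^*\|$, both \eqref{eq:grad} and the cost bounds hold with $\Psi(w)$ in place of $\Sigma w$. For a small constant step size $\gamma$, condition (A.4) gives $\|w-\gamma\Psi(w)-w^*\|\le\rho\|w-w^*\|$ on the ball, with a constant $\rho\in(0,1)$. The proof of the upper bound in Theorem \ref{thm:W} now applies, with projection onto the ball and with $0$ as the initial and default value.
\end{proof}

\section{DISCUSSION}\label{sec:disc}

The two divisions of the data have separate costs. For fixed $p$, each subject used to learn the dependence costs of order $J$ bits because its outcomes are divided, and of order $M/n$ bits because the subjects are divided. A one-round method must pay of order $M$ bits for that subject. In either case only of order $M/\epsilon$ subjects need take part, and the others contribute through sums alone.

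The results have limits. The constants depend on the condition number $\kappa$, and the blocks have equal sizes. The upper bound for $\theta$ assumes a design and a covariance common to all subjects, whereas DDIMM allows subject-specific covariates and group-specific nuisance parameters. The lower bounds carry over to those larger models but need not be tight there. It remains open to find the sharp dependence on $\kappa$, and the trade-off for a fixed number of rounds greater than one.

\appendix

\section{Technical details}\label{app:sub}

This appendix proves Lemma \ref{lem:sub}.

\subsection{Construction of the submodel}

The first side has at least $M/3$ coordinates and the second at least $M/2$. Assign the second-side coordinates cyclically to $p$ classes, and let the columns of $V$ be the normalized class indicators. A class has at least $M/(4p)$ coordinates, of which at most $(m+p)/p$ lie in any one block. This gives the bound on $V_{[j]}$ in (i). The bound is unchanged if we multiply $V$ on the right by an orthogonal matrix. By the polar decomposition we may therefore assume that $\Theta=V^TX$ is symmetric with $0\preceq\Theta\preceq I$.

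Since $p\le M/12$, we can choose $U$ on the first side orthogonal to $X$. We can also choose $U'\in\R^{M\times d}$, with orthonormal columns on the second side, orthogonal to both $X$ and $V$. Put
\[
\sigma=\frac{\kappa+1}2,\qquad\delta=\frac{\kappa-1}{3(\kappa+1)},\qquad\delta_1=\frac{\delta}{4\kappa^{3/2}},\qquad \widetilde V=(I-XX^T)V,
\]
\[
\Sigma_0=\sigma\{I-\delta(\widetilde VX^T+X\widetilde V^T)+\delta(UU'^T+U'U^T)\},\qquad F=U'-\delta U .
\]
Then $\|\Sigma-\sigma I\|_{\op}\le3\sigma\delta=(\kappa-1)/2$, so $I\preceq\Sigma\preceq\kappa I$.

The weights at $\beta=0$ are $W_0=X+\delta\widetilde V$. Indeed, $X^TW_0=I$, and $\Sigma_0W_0=\sigma X(I-\delta^2\widetilde V^T\widetilde V)$ lies in the span of $X$. We have $U^TW_0=0$ and
\[
V^TW_0=\Theta+\delta(I-\Theta^2)\succeq\delta I .
\]
By \eqref{eq:dW}, $\|W-W_0\|_{\op}\le\sqrt\kappa\,\delta_1=\delta/(4\kappa)$, which proves (ii). Finally,
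\[
\Sigma F=\sigma(1-\delta^2)U'-\delta V\beta^T
\]
is supported on the second side. The other claims in (iii) are immediate.

\subsection{Construction of the prior}

Let $\varphi$ be the density of a $d\times p$ matrix with independent $\mathcal N(0,\tau^2)$ entries, where $\tau=\delta_1/(8\sqrt M)$. Let $\chi(\beta)=\min\{1,(2-2\|\beta\|_{\op}/\delta_1)_+\}$ and take $\pi\propto\chi^2\varphi$. Under $\varphi$, we have $E\|\beta\|_{\op}\le\tau(\sqrt d+\sqrt p)\le\delta_1/4$, so $\int\chi^2\varphi\ge1/2$ by Markov's inequality. Since $\nabla\log\pi=-\beta/\tau^2+2\nabla\chi/\chi$ and $\|\nabla\chi\|\le2/\delta_1$,
\[
E_\pi\|\nabla\log\pi\|^2\le4dp/\tau^2+64/\delta_1^2\le CM^2p .
\]

\section{Additional proofs}

\subsection{Proof of Theorem \ref{thm:info}(ii)}\label{app:sharp}

We use the index-of-the-maximum device of \citet{HadarS}. Write $\Lambda_0=\sum_r\lambda_ra_ra_r^T$, where $\lambda_r>0$ and the $a_r$ are orthonormal, each supported in one block. Let $b_r=\lfloor\lambda_r(B-\sqrt B)/(2\log2)\rfloor$. For each $r$, the machine holding that block examines $2^{b_r}$ fresh subjects and writes the index of the one that maximizes $a_r^Ty_i$. Call the selected outcome vector $y^{(r)}$. All machines then write their entries of $y^{(r)}$ in binary, clipped to $[-B,B]$ and rounded without bias at mesh $1/B$. This last step takes $O(\log B)$ bits, so the budget is met for large $B$.

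Under $\Sigma+tA$, the variance $\sigma_r^2=a_r^T\Sigma a_r$ of $a_r^Ty_i$ does not depend on $t$. The vector $y^{(r)}$ equals $(\Sigma+tA)a_r\gamma_r/\sigma_r$ plus an independent centred normal residual, where $\gamma_r$ is the maximum of $2^{b_r}$ standard normal variables. Its mean $\mu_r=E\gamma_r$ satisfies $\mu_r^2\sim\lambda_rB$. The Gaussian Poincar\'e inequality gives $\Var\gamma_r\le1$, so $\Cov(y^{(r)})\preceq\Sigma$ at $t=0$.

Assume $\tr(A^2\Lambda_0)>0$, as otherwise there is nothing to prove. Put
\[
\phi=\sum_r\mu_r(Aa_r)^Ty^{(r)},\qquad \alpha=\sum_r\mu_r^2\|Aa_r\|^2\sim B\tr(A^2\Lambda_0).
\]
Then $\Cov(\phi,S_A)=\partial_tE\phi\ge\alpha\|\Sigma\|_{\op}^{-1/2}$ and $\Var\phi\le\alpha\|\Sigma\|_{\op}$.

Let $\widehat\phi$ be the same statistic computed from the board. Clipping changes $\phi$ by $O(e^{-cB^2})$ in $L^2$, while $S_A$ has $L^2$ norm $O(2^{B/2})$. Unbiased rounding leaves the covariance with $S_A$ unchanged and adds $o(1)$ to the variance. The claim follows from $\mathcal I_T(A)\ge\Cov(\widehat\phi,S_A)^2/\Var\widehat\phi$. \qed

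\subsection{Proof of Lemma \ref{lem:trace}}\label{app:trace}

Fix $\beta$ and write $Y=Y^\circ+Z$ as in \eqref{eq:split}. We repeatedly use \eqref{eq:score} and the fact that conditioning on more variables can only increase the second moment of a conditional mean.

\emph{(a) Sample size.} We have $\mathcal I\le E\|U^TZ^TZV\|^2=Ndp$.

\emph{(b) Division of outcomes.} Entry $(r,a)$ of $S$ is the score for the off-diagonal direction $A=u_rv_a^T+v_au_r^T$, and $A^2=u_ru_r^T+v_av_a^T$. Apply Theorem \ref{thm:info}(i) and sum over $r,a$. Since $\Lambda$ is block diagonal, Lemma \ref{lem:sub}(i) gives
\[
\mathcal I\le p\tr(UU^T\Lambda)+d\tr(VV^T\Lambda)\le\{p+4d(m+p)/M\}\tr\Lambda\le C(p+m)B .
\]

\emph{(c) Division of subjects.} Condition on $\mathcal F=(\omega,Y^\circ,Z(I-UU^T))$, and let $Z_k$ be the rows of $Z$ in group $k$. The matrices $Z_kV$ are now fixed. The matrices $Z_kU$ are independent and standard normal, and the product property holds for them. With $\mu_k=E(Z_kU|T,\mathcal F)$,
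\[
E(U^TZ^TZV\,|\,T,\mathcal F)=\sum_k\mu_k^TZ_kV .
\]
For $k\ne l$, conditional independence shows that the entries of $\mu_k$ and $\mu_l$ have the same mixed moments as those of $Z_kU$ and $Z_lU$, namely zero. Lemma \ref{lem:key} gives $\sum_kE(\|\mu_k\|^2|\mathcal F)\le2B\log2$. Hence
\[
\mathcal I\le CB\,E\max_k\|Z_kV\|_{\op}^2\le CB(n+p+\log K)\le C(p+n)B,
\]
by Gaussian concentration of the operator norm and (A.2).

\emph{(d) One round.} Let $T_1$ be the contents of the buffers, padded with zeros, when only the first-side machines write. It takes at most $2^B$ values, and $T$ is determined by $T_1$, $\omega$ and the second-side data. Put $\mu=E(ZU|T_1,\omega,Y^\circ)$ and $\Phi=E(\mu^T\mu)$. Lemma \ref{lem:key} with one block gives $\tr\Phi\le2B\log2$.

Given $T_1,\omega,Y^\circ$ and the second-side columns of $Z$, the conditional mean of $U^TZ^TZv_a$ is $\mu^TZv_a$. The vector $Zv_a$ is standard normal and independent of $\mu$. Thus, for every $x\in\R^d$,
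\begin{equation}\label{eq:one}
E[E(x^TS_a|T,\omega)^2]\le x^T\Phi x .
\end{equation}
Summing gives $\mathcal I\le CpB$. Note that $\Phi$ depends on the protocol only through the rule that produces $T_1$. \qed

\subsection{Proof of Lemma \ref{lem:random}}\label{app:random}

Fix $\beta$. Rotate the rows of $Y$ by a fixed orthogonal matrix so that the first row becomes $G^T$. The other rows form a matrix $Y^c$ of $N-1$ independent $\mathcal N(0,\Sigma)$ vectors, independent of $G$. With $A=uv^T+vu^T$,
\[
h^TS_1=\{(u^T\Omega G)(v^T\Omega G)-u^T\Omega v\}+S_A^c,
\]
where $S_A^c$ is the score of $Y^c$ in direction $A$. The term in braces has second moment at most $CM^2$. So
\[
\mathcal J\le CM^2+2\mathcal J^c,\qquad \mathcal J^c=E[E(S_A^c\,|\,T,\omega,G)^2].
\]
Given $G$, the matrix $A$ is fixed and each column of $Y$ is a function of the same column of $Y^c$. After merging the machines in each outcome block, we therefore have a protocol on $Y^c$.

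\emph{(a) Sample size.} By \eqref{eq:split}, $\mathcal J^c\le N\,E\|u\|^2\le CNM$.

\emph{(b) Division of outcomes.} We have $A^2=uu^T+\|u\|^2vv^T$. Theorem \ref{thm:info}(i), applied given $G$, yields
\[
\mathcal J^c\le CB\,E\Big(\max_j\|u_{[j]}\|^2+\|u\|^2\max_j\|v_{[j]}\|^2\Big).
\]
The vector $u$ is centred normal with covariance at most $4\kappa I$. By Lemma \ref{lem:sub}(i) and (A.3), the bound is at most $CB(m+\log J+p)\le CmB$.

\emph{(c) One round.} Apply \eqref{eq:one} given $G$. The rule that produces $T_1$ from $Y^c$ involves only the first-side coordinates of $G$, so $\Phi$ is a function of those coordinates. Since $\Sigma F$ is supported on the second side, $h=F^TG$ is independent of them. Therefore $\mathcal J^c\le E(h^T\Phi h)\le4\kappa E\tr\Phi\le CB$.

\emph{(d) Division of subjects.} It remains to show that $\mathcal J\le C(M^2+nB)$ when $n\le m$. Conditioning on all of $G$ would make the groups dependent, so we argue differently.

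In this part let $Z=Y\Omega^{1/2}$, a standard normal matrix with rows $z_i^T$. Put
\[
g=N^{-1/2}\sum_iz_i,\qquad f=\Omega^{1/2}v,\qquad\eta=Zf,\qquad q=Z^T\eta-Nf,\qquad \Xi=\Omega^{1/2}UF^T\Sigma^{1/2}.
\]
Then $h^TS_1=(\Xi g)^Tq$, with $\|f\|\le1$ and $\|\Xi\|_{\op}\le C$. Let $\Pi$ be the orthogonal projection onto the span of $f$ and $\Sigma^{1/2}w$, and let $\Pi'=I-\Pi$. Both $\eta$ and $w^TG$ are functions of $Z\Pi$. With $\Xi'=\Pi'\Xi^T\Pi'$,
\[
h^TS_1=(\Xi g)^T\Pi q+(\Xi\Pi g)^T\Pi'q+N^{-1/2}\sum_{i,i'}\eta_{i'}\,z_i^T\Xi'z_{i'} .
\]
Since $\Pi$ has rank at most two, the first two terms consist of at most four products $(a^Tg)(a'^Tq)$ with bounded deterministic vectors $a,a'$. The factors have $L^4$ norms $O(1)$ and $O(\sqrt N)$. These terms therefore have second moment at most $CN$.

Split the double sum as $Q_1+Q_2$, where $Q_1$ contains the pairs $(i,i')$ in the same group. Condition on $(Z\Pi,\omega)$. The vectors $\Pi'z_i$ are then independent and standard normal in the range of $\Pi'$. The quadratic form $Q_1$ has conditional mean $N^{-1/2}(\sum_i\eta_i)\tr\Xi'$ and conditional variance at most $2N^{-1}n\|\eta\|^2\|\Xi'\|^2$. Hence $EQ_1^2\le C(M^2+nM)$.

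Let $\eta^{(k)}$ be the part of $\eta$ in group $k$, and let $z$ stack the vectors $\Pi'z_i$. Then $Q_2=\frac12z^T(D+D^T)z$, where $D$ has zero diagonal blocks and
\[
D_{kl}=N^{-1/2}(1_n\eta^{(l)T})\otimes\Xi'\qquad(k\ne l).
\]
Block row $k$ of $D$ has operator norm at most $C\sqrt{n/N}\,\|\eta\|\le C\max_l\|\eta^{(l)}\|$. Block row $k$ of $D^T$ has operator norm at most $C\|\eta^{(k)}\|$. So the diagonal blocks of $(D+D^T)^2$ have operator norm at most $C\max_l\|\eta^{(l)}\|^2$. The product property holds for the $K$ groups of $z$, and Lemma \ref{lem:key} gives
\[
E[E(Q_2\,|\,T,\omega,Z\Pi)^2]\le CB\,E\max_l\|\eta^{(l)}\|^2\le CB(n+\log K)\le CnB .
\]
Altogether $\mathcal J\le C(N+M^2+nM+nB)$. Finally, $n\le m\le M$, and $N=nK\le nB$ by (A.3). \qed

\subsection{Proof of Corollary \ref{cor:eff}}\label{app:cor}

We have $p\le N\,E\|\gls-\theta\|^2\le\kappa p$. Sufficiency therefore follows from Theorem \ref{thm:theta} and the triangle inequality.

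For necessity, take normal data with $\beta\sim\pi$. Independently give $\theta$ a fixed smooth density $\varpi$, supported in the unit ball, with finite Fisher information. Put $\Delta=\sqrt N(\widehat\theta-\gls)$ and $\xi=\sqrt N(\gls-\theta)$. Let $r$ denote $\rint$ or $\rone$, as appropriate. The lower bound in Theorem \ref{thm:theta} holds at every fixed $\theta$, so $E\|\Delta\|^2\ge cr$.

The vector $\xi$ equals $N^{-1/2}(X^T\Omega X)^{-1}$ times the score for $\theta$, and $\Delta$ is a function of $(Y,\omega,\beta)$ alone. Integration by parts in $\theta$ gives
\[
|E\Delta^T\xi|=N^{-1/2}\big|E\{\Delta^T(X^T\Omega X)^{-1}\nabla\log\varpi\}\big|\le C\big(E\|\Delta\|^2/N\big)^{1/2}.
\]
Consequently
\[
E\|\Delta+\xi\|^2-E\|\xi\|^2\ge\tfrac12E\|\Delta\|^2-C/N\ge cr/2-C/N .
\]
Efficiency forces $r\to0$, which is the stated condition. \qed

\end{document}
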